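\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\man}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\La}{\Lambda}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Sharp weighted local Weyl laws for elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
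Let $A$ be a self-adjoint elliptic operator of order $m$ on a manifold of dimension $n$. Let $K^s$ be the kernel of $A^{-s}$ and let $K^s_L$ be its truncation to the energies at most $L$. Put $\kappa=L^{1/m}\dist(x,y)$. For $s=n/m$, Rivera proved that $K^s_L-K^s=O(\kappa^{-1/k_0})$ under an admissibility condition of order $k_0$ on the principal symbol; for differential operators, $k_0=m$. We remove this condition and prove the bound $O(\kappa^{-1})$ for every elliptic pseudo-differential operator. For differential operators we obtain $O(\kappa^{-1-\theta}+L^{-1/m})$, where $\theta=(n-1)/2$ if $m=2$ and $\theta=\min(n-1,2)/m$ if $m\geq4$. We show that neither term can be improved, for any $m$ and any $n\geq2$. After rescaling, these estimates hold for every complex $s$ and for all derivatives of the kernels. They also hold locally for any semi-bounded realization of an elliptic differential operator on a non-compact manifold.
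\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this article is to find the exact size of the pointwise error made by truncating the eigenfunction expansion of a power of an elliptic operator. We begin with differential operators on closed manifolds, where the statements are simplest. Pseudo-differential operators and non-compact manifolds are treated in Section \ref{s.results}.

Let $\man$ be a closed manifold of dimension $n\geq1$ with a smooth positive density $d\mu_\man$ and a Riemannian distance $\dist$. Let $A$ be a symmetric differential operator of order $m>0$ whose principal symbol $\sigma_A(x,\xi)$ is positive for $\xi\neq0$. In particular $m$ is even. Let $(e_k)$ be an orthonormal basis of eigenfunctions, with eigenvalues $(\lambda_k)$. For $s\in\C$ and $L\geq1$, set
\[
K^s_L(x,y)=\sum_{0<\lambda_k\leq L}\lambda_k^{-s}e_k(x)\overline{e_k(y)},\qquad \La=L^{1/m}.
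\]
As $L\to\infty$, $K_L^s$ converges in the sense of distributions to the kernel $K^s$ of $A^{-s}$, taken on the positive spectrum.

For $s=0$, the behavior of $K^s_L$ is given by H\"ormander's local Weyl law \cite{ho68}. It has been refined for the Laplacian under dynamical assumptions \cite{caha}, for almost every pair of points \cite{dim}, and for second order operators near a boundary \cite{ivr}. The weighted kernels are covariances of Gaussian fields such as the cut-off Gaussian free field. They were studied by Rivera, first for the Laplacian on a surface \cite{riv16} and then in general \cite{riv}. His main result (Theorems 1.2 and 2.5 of \cite{riv}; we use the numbering of the arXiv version of January 2018) concerns the critical value $s=n/m$. It says that if $x,y$ are close and $|x-y|\geq\kappa/\La$ with $\kappa\geq1$, then $K^s_L(x,y)$ is a multiple of $\ln|x-y|$, plus a bounded function independent of $L$, plus an error
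\begin{equation}\label{e.rivera}
O(\kappa^{-1/m})\qquad(n\geq2).
\end{equation}
For pseudo-differential operators, the result requires an admissibility condition on $\sigma_A$ (Definition \ref{d.adm} below). To our knowledge, neither this condition nor the rate \eqref{e.rivera} has been improved since. Our first result gives the optimal rate, for all values of $s$. Define
\[
\theta(n,m)=\frac{n-1}{2}\quad\text{if }m=2,\qquad\qquad\theta(n,m)=\frac{\min(n-1,2)}{m}\quad\text{if }m\geq4 .
\]

\begin{theorem}\label{t.diff.1}
Let $s\in\C$ and let $P$ be a differential operator of order $d$ on $\man\times\man$. Put $\gamma_1=n+d-m\operatorname{Re}s$ and $\theta=\theta(n,m)$. Then, uniformly for $L\geq1$ and $x,y\in\man$ such that $\kappa:=\La\dist(x,y)\geq1$,
\begin{equation}\label{e.main}
PK^s_L(x,y)=PK^s(x,y)+O\Big(\La^{\gamma_1}\big(\kappa^{-1-\theta}+\La^{-1}\big)\Big).
\end{equation}
\end{theorem}

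Next we specialize to the critical case. We use local coordinates in which $d\mu_\man$ is the Lebesgue measure, and we set
\[
g_A(y)=\frac{n}{(2\pi)^{n}}\operatorname{Vol}\{\xi\in\R^n\,|\,\sigma_A(y,\xi)\leq1\}.
\]

\begin{theorem}\label{t.diff.2}
Let $s=n/m$ and $\theta=\theta(n,m)$. Every point of $\man$ has a coordinate neighborhood $V$ on which the following holds.
\begin{enumerate}
\item There is a bounded function $Q$ such that, uniformly for $L\geq1$ and $x,y\in V$ with $\kappa:=\La|x-y|\geq1$,
\[
K^s_L(x,y)=-g_A(y)\ln|x-y|+Q(x,y)+O\big(\kappa^{-1-\theta}+\La^{-1}\big).
\]
In particular, the error is $O(\kappa^{-1})$.
\item There is $c\in C^1(V)$ such that, uniformly for $\La\geq2$, bounded $h\in\R^n$ and $y,\,y+h/\La\in V$,
\[
K^s_L(y+h/\La,y)=g_A(y)\ln\La+c(y)+\frac1{(2\pi)^n}\int_{\sigma_A(y,\xi)\leq1}\frac{e^{i\langle h,\xi\rangle}-1}{\sigma_A(y,\xi)^{n/m}}\,d\xi+O\Big(\frac{\ln\La}{\La}\Big).
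\]
\end{enumerate}
\end{theorem}

Our third result says that both terms of the error in \eqref{e.main} are necessary.

\begin{theorem}\label{t.sharp}
Let $m\geq2$ be even, let $s\in\C$ and take $P=Id$.
\begin{enumerate}
\item For each $n\geq1$, there is an operator of order $m$ with constant coefficients on the $n$-torus such that, for every $\theta>\theta(n,m)$, \eqref{e.main} fails in every neighborhood of every point.
\item For each $n\geq2$, there are a smooth metric on $S^n$ and a point $x_0$ such that, for $A=\Delta^{m/2}$, every neighborhood of $x_0$ contains a point $y\neq x_0$ with
\[
\limsup_{L\to\infty}\La^{1-\gamma_1}\big|K^s_L(x_0,y)-K^s(x_0,y)\big|>0 .
\]
\end{enumerate}
\end{theorem}

By the second point, if the error is to be expressed in terms of $\kappa$ alone, as in \eqref{e.rivera}, then the optimal rate is exactly $\kappa^{-1}$, however small $V$ is. We prove Theorems \ref{t.diff.1} and \ref{t.diff.2} at the end of Section \ref{s.results}, and Theorem \ref{t.sharp} in Section \ref{s.sharp}.

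The hardest part of Theorem \ref{t.diff.1} is the exponent $2/m$ for $n\geq3$. The level sets of $\sigma_A$ need not be convex, and for such hypersurfaces van der Corput's lemma only gives the decay exponent $1/m$, as in \cite{sug} and \cite{riv}. We double this exponent by means of a sublevel set estimate in the plane (Proposition \ref{p.sublevel}), combined with the stationary set theorem of Basu, Guo, Zhang and Zorin-Kranich \cite{bgzz}.

\subsection{The example of the Laplacian}

Let $\man$ be a closed Riemannian manifold of dimension $n\geq2$ and let $A=\Delta\geq0$. Then $g_A=|S^{n-1}|/(2\pi)^n$. When $n=2$, $K^1_L$ is the covariance of the cut-off Gaussian free field.

\begin{corollary}
There is a bounded function $Q$ on $\man\times\man$ such that, uniformly for $L\geq1$ and $\kappa:=L^{1/2}\dist(x,y)\geq1$,
\[
K^{n/2}_L(x,y)=-\frac{|S^{n-1}|}{(2\pi)^n}\ln\dist(x,y)+Q(x,y)+O\big(\kappa^{-(n+1)/2}+L^{-1/2}\big).
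\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{t.diff.1} with $m=2$. The function $Q=K^{n/2}+g_A\ln\dist$ is bounded by Theorem \ref{t.diff.2}, since $\dist(x,y)$ and $|x-y|$ are locally comparable.
\end{proof}

The corresponding error in Corollary 1.5 of \cite{riv} is $O(\kappa^{-1/2})$. For the Laplacian and $s=0$, the bound \eqref{e.main} is a classical consequence of the local Weyl law.

\section{Statement of the main results}\label{s.results}

We describe the framework in Subsection \ref{ss.setting} and recall H\"ormander's parametrix in Subsection \ref{ss.param}. In Subsection \ref{ss.laws} we state the general theorems and deduce Theorems \ref{t.diff.1} and \ref{t.diff.2} from them.

\subsection{General setting}\label{ss.setting}

From now on, $\man$ is a manifold without boundary, with a smooth positive density $d\mu_\man$, and $A$ is a self-adjoint operator on $L^2(\man)$ of one of the following two kinds.
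\begin{enumerate}
\item The manifold $\man$ is compact, and $A$ is a classical pseudo-differential operator of order $m>0$ with positive principal symbol $\sigma_A$.
\item The manifold $\man$ is arbitrary, and $A$ is any self-adjoint extension, bounded from below, of a differential operator on $C^\infty_c(\man)$ of order $m>0$ with positive principal symbol $\sigma_A$.
\end{enumerate}
Setting 2 includes the boundary problems of \cite{riv}, with $\man$ the interior of the domain. The spectrum need not be discrete.

Put $B=\max(A,0)^{1/m}$ and $p=\sigma_A^{1/m}$. We use the same notation for an operator and its kernel. By elliptic regularity, if $\phi$ is a rapidly decreasing Borel function, then $\phi(B)$ has a smooth kernel. On compact sets, each of its derivatives is bounded by $C\sup_{\mu\geq0}(1+\mu)^N|\phi(\mu)|$ for some $C$ and $N$.

Fix $z\in\C$ and a locally bounded Borel function $f$ on $\R$ such that $f(t)=t^z$ for $t\geq1$. For $L\geq1$, let $K_L$ be the kernel of $\one[A\leq L]f(A)$, and let $K$ be the distribution kernel of $f(A)$. Fix a differential operator $P$ of order $d$ on $\man\times\man$, and write
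\[
\La=L^{1/m},\qquad w=mz,\qquad\gamma=n+d+w,\qquad\gamma_1=\operatorname{Re}\gamma .
\]
Fix $x_0\in\man$ and coordinates around $x_0$ in which $d\mu_\man=dx$. If $P=\sum c_{\alpha\beta}(x,y)\partial_x^\alpha\partial_y^\beta$, we set
\[
\sigma_P(y,\xi)=\sum_{|\alpha|+|\beta|=d}c_{\alpha\beta}(y,y)(i\xi)^\alpha(-i\xi)^\beta .
\]
Let $S^*_y=\{\omega\,|\,p(y,\omega)=1\}$, and let $\nu_y$ be the smooth measure on $S_y^*$ such that $d\xi=\tau^{n-1}d\tau\,d\nu_y(\omega)$ when $\xi=\tau\omega$. Finally, fix $\chi\in C^\infty_c(\R)$ equal to $1$ on $[-1,1]$.

\subsection{H\"ormander's parametrix}\label{ss.param}

Near $x=y=x_0$ there is a smooth real function $\psi(x,y,\xi)$, homogeneous of degree one in $\xi\neq0$, such that
\begin{equation}\label{e.psi}
\begin{gathered}
\sigma_A(x,\partial_x\psi)=\sigma_A(y,\xi),\qquad\psi=0\ \text{ whenever }\langle x-y,\xi\rangle=0,\\
\psi=\langle x-y,\xi\rangle+O(|x-y|^2|\xi|).
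\end{gathered}
\end{equation}
It depends only on $\sigma_A$ near $x_0$, so it is defined in both settings. In Setting 1, $B$ is a classical pseudo-differential operator with principal symbol $p$ by Seeley's theorem \cite{see}, and we have the following.

\begin{theorem}[\cite{ho68}; see also Theorem 4.1.2 of \cite{sog}]\label{t.hormander}
In Setting 1, there are a neighborhood $U$ of $x_0$, $\eps>0$ and a classical symbol $q(t,x,y,\xi)$ of order $0$ such that
\[
e^{-itB}(x,y)-\frac1{(2\pi)^n}\int e^{i(\psi(x,y,\xi)-tp(y,\xi))}q(t,x,y,\xi)\,d\xi
\]
is smooth on $(-\eps,\eps)\times U\times U$. The symbol $q$ vanishes near $\xi=0$, and its principal part equals $1$ when $t=0$ and $x=y$. Moreover, if $W\subset\man\times\man$ is compact and disjoint from the diagonal, then $e^{-itB}(x,y)$ is smooth in $(t,x,y)$ for $|t|$ small and $(x,y)$ near $W$.
\end{theorem}

\subsection{Weighted local Weyl laws}\label{ss.laws}

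The following condition is Definition 2.4 of \cite{riv}. We need it only to state a refinement.

\begin{definition}\label{d.adm}
Let $k_0\geq2$. The symbol $\sigma_A$ is \textbf{$k_0$-admissible} if at each $(y,\xi)$ with $\xi\neq0$ there is $k\in\{2,\dots,k_0\}$ such that $\sigma_A^{k-1}\partial_\xi^k\sigma_A\neq m^{-k}m(m-1)\cdots(m-k+1)(\partial_\xi\sigma_A)^{\otimes k}$.
\end{definition}

Our first general theorem covers the distances larger than the wavelength $1/\La$.

\begin{theorem}\label{t.main.1}
In both settings, $K$ is smooth off the diagonal, and $PK_L=PK+O(\La^{\gamma_1-1})$ uniformly on compact sets disjoint from the diagonal. Moreover, $x_0$ has a neighborhood $V$ such that, for each $\kappa_0>0$, the following holds uniformly for $L\geq1$ and $x,y\in V$ with $\kappa:=\La|x-y|\geq\kappa_0$.
\begin{enumerate}
\item We have
\[
PK_L(x,y)=PK(x,y)-\frac1{(2\pi)^n}\int_{\sigma_A(y,\xi)>L}e^{i\psi(x,y,\xi)}\sigma_P(y,\xi)\sigma_A(y,\xi)^z\,d\xi+O(\La^{\gamma_1-1}).
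\]
The integral is defined by inserting $\chi(p(y,\xi)/R)$ and letting $R\to\infty$.
\item We have $PK_L(x,y)=PK(x,y)+O\big(\La^{\gamma_1}(\kappa^{-1-\theta}+\La^{-1})\big)$ with
\begin{itemize}
\item[(a)] $\theta=0$, with no assumption on $\sigma_A$;
\item[(b)] $\theta=1/k_0$ if $\sigma_A$ is $k_0$-admissible;
\item[(c)] $\theta=(n-1)/2$ if the Gaussian curvature of the $S^*_y$ never vanishes;
\item[(d)] $\theta=\theta(n,m)$ if $A$ is a differential operator.
\end{itemize}
\end{enumerate}
\end{theorem}

The second theorem covers the remaining distances. For $h\in\R^n$, let
\[
F(y,h)=\frac1{(2\pi)^n}\sum_{k\in\N,\ k\neq-\gamma}\frac1{k!\,(\gamma+k)}\int_{S^*_y}(i\langle h,\omega\rangle)^k\sigma_P(y,\omega)\,d\nu_y(\omega).
\]
If $\gamma_1>0$, then $F(y,h)=(2\pi)^{-n}\int_{\sigma_A\leq1}e^{i\langle h,\xi\rangle}\sigma_P\sigma_A^z\,d\xi$. If $\gamma=0$, the same formula holds with $e^{i\langle h,\xi\rangle}-1$ in place of $e^{i\langle h,\xi\rangle}$.

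\begin{theorem}\label{t.main.2}
In both settings, there are a neighborhood $V$ of $x_0$ and functions $S,\ell\in C^1(\overline V\times\overline V)$ such that, for each $\kappa_0>0$, uniformly for $L\geq1$ and $x,y\in V$ with $\La|x-y|\leq\kappa_0$,
\[
PK_L(x,y)=\La^\gamma F\big(y,\La(x-y)\big)+\ell(x,y)\ln\La+S(x,y)+O(\La^{\gamma_1-1}).
\]
We have $\ell=0$ unless $\gamma\in\{1,0,-1,\dots\}$. If $\gamma=0$, then $\ell(y,y)=Y_P(y):=(2\pi)^{-n}\int_{S^*_y}\sigma_P\,d\nu_y$.
\end{theorem}

Together, these results give Theorem 2.5 of \cite{riv} without its admissibility hypothesis, and with a smaller error.

\begin{corollary}\label{c.crit}
Suppose that $\gamma=0$. In both settings, and with no assumption on $\sigma_A$, $x_0$ has a neighborhood $V$ such that $Q(x,y)=PK(x,y)+Y_P(y)\ln|x-y|$ is bounded for $x\neq y$ in $V$ and, uniformly for $L\geq1$ and $x,y\in V$,
\begin{align*}
PK_L(x,y)&=Y_P(y)\big[\ln\La-\ln_+(\La|x-y|)\big]+O(1),\\
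PK_L(x,y)&=-Y_P(y)\ln|x-y|+Q(x,y)+O(\kappa^{-1})\qquad\text{if }|x-y|\geq\kappa/\La,\ \kappa\geq1 .
\end{align*}
Here $\ln_+=\max(\ln,0)$.
\end{corollary}
\begin{proof}
Take $V$ of diameter less than $1$ and let $r=|x-y|$. If $\La r\leq1$, Theorem \ref{t.main.2} gives $PK_L=Y_P(y)\ln\La+O(1)$, because $(\ell(x,y)-Y_P(y))\ln\La=O(r\ln\La)=O(1)$. If $\La r\geq1$, Theorem \ref{t.main.1} gives $PK_L=PK+O(1/(\La r))$. Comparing the two estimates at $\La=1/r$ shows that $Q$ is bounded. Both formulas follow.
\end{proof}

\begin{remark}
The coefficient of the logarithm in \cite{riv} depends on both $x$ and $y$. It differs from ours by $O(|x-y|)$, which changes $Q$ by a bounded function.
\end{remark}
\begin{remark}
Theorem \ref{t.main.2} also refines Theorem 2.3 of \cite{riv}, where $\gamma_1>0$ and the error has an extra factor $\ln L$ when $\gamma=1$. Here this logarithm is an explicit term, and by Theorem \ref{t.main.1} it is absent away from the diagonal. When $0<\gamma_1<1$, the terms $S$ and $PK$ are in general larger than $\La^{\gamma_1-1}$. They are omitted in the arXiv statement of that theorem, but they must be kept.
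\end{remark}
\begin{remark}
Remark 4 of \cite{riv} leaves open whether compactness can be dropped for a general $P$. Setting 2 shows that it can, for differential operators. As in \cite{riv}, the estimates are local: we claim no uniformity up to a boundary.
\end{remark}

\begin{proof}[Proof of Theorems \ref{t.diff.1} and \ref{t.diff.2}]
Take $z=-s$. On $(-\infty,1)$, let $f(t)=t^{-s}$ at the positive eigenvalues and $f(t)=0$ elsewhere. Then $K_L=K^s_L$. Theorem \ref{t.diff.1} follows from case (d) of Theorem \ref{t.main.1} near the diagonal, from its first assertion elsewhere, and from compactness. For $s=n/m$ and $P=Id$ we have $\gamma=0$ and $Y_P=g_A$. The first point of Theorem \ref{t.diff.2} then follows from case (d) and Corollary \ref{c.crit}. The second follows from Theorem \ref{t.main.2}, with $c(y)=S(y,y)$.
\end{proof}

\section{Heuristics and proof outline}

\subsection{Heuristics}

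This subsection is motivation only and is not used in the proofs. Suppose that $A=\sigma_A(D)$ on $\R^n$ and $s=n/m$. If $x-y=r\ee$ with $|\ee|=1$, then
\[
(K^s-K^s_L)(x,y)=\frac1{(2\pi)^n}\int_\kappa^\infty J(t)\frac{dt}t,\qquad J(t)=\int_{S^*}e^{it\langle\ee,\omega\rangle}d\nu(\omega),\qquad\kappa=\La r .
\]
In \cite{riv}, the bound $|J(t)|\leq Ct^{-1/k_0}$ is inserted under the integral, which is why $J$ has to decay. However, $J$ also oscillates. By Euler's identity, $\langle\ee,\omega\rangle$ does not vanish at its critical points on $S^*$. We may therefore integrate by parts in $t$ and gain a factor $\kappa^{-1}$, whether $J$ decays or not.

It remains to find the decay of $J$ when $\sigma_A$ is a polynomial. In projective coordinates $u\in\ee^\perp$, the phase is $\sigma_A(\ee+u)^{-1/m}$. By ellipticity, the $m$-th derivative of $\sigma_A(\ee+u)$ is positive in \emph{every} direction. Using a single direction gives the exponent $1/m$. Using all the directions of a plane gives $2/m$. The function $(|u|^2-1)^{m/2}$ shows that further dimensions do not help.

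\subsection{Proof strategy}

In Section \ref{s.prelim} we express $K_L$ through a smoothed spectral density, whose expansion is proved in Appendix \ref{s.app}. This replaces the integration of H\"ormander's remainder over all energies, which loses a logarithm. In Section \ref{s.proofs} we prove Theorems \ref{t.main.1} and \ref{t.main.2}, using the following estimate. For distinct $x,y$ near $x_0$ and $a\in C^\infty(S^*_y)$, we write
\[
r=|x-y|,\qquad\ee=\frac{x-y}r,\qquad\Phi(\omega)=\frac{\psi(x,y,\omega)}r,\qquad I(t,a)=\int_{S^*_y}e^{it\Phi(\omega)}a(\omega)\,d\nu_y(\omega).
\]

\begin{proposition}\label{p.decay}
Let $\theta$ be as in one of the cases (a)--(d) of Theorem \ref{t.main.1}. There are a neighborhood $V$ of $x_0$ and constants $C,N$ such that, for all distinct $x,y\in V$, all $t>0$ and all $a$,
\[
|I(t,a)|\leq C\|a\|_{C^N}(t^{-\theta}+r).
\]
\end{proposition}

The term $r$ is harmless, since $r/\kappa=1/\La$. It allows us to replace $\Phi$ by an algebraic phase, although the coefficients of $A$ are only smooth. We prove Proposition \ref{p.decay} in Section \ref{s.level}.

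\section{Preliminary results}\label{s.prelim}

Below, $V$ is a small ball centered at $x_0$, which we shrink when necessary.

\subsection{The smoothed spectral density}

Let $\rho$ be a Schwartz function with $\hat\rho\in C^\infty_c(\R)$ and $\hat\rho(0)=\int\rho=1$. Let $N_\tau$ be the kernel of $\rho(\tau-B)$.

\begin{lemma}\label{l.density}
In both settings, the following holds.
\begin{enumerate}
\item If $V$ and the support of $\hat\rho$ are small enough, there are smooth functions $b_j(x,y,\omega)$, with $b_0(y,y,\omega)=\sigma_P(y,\omega)$, such that for each $M\geq1$, for $\tau\geq1$ and $x,y\in\overline V$,
\[
PN_\tau(x,y)=\frac1{(2\pi)^n}\sum_{j<M}\tau^{n+d-1-j}\int_{S^*_y}e^{i\tau\psi(x,y,\omega)}b_j(x,y,\omega)\,d\nu_y(\omega)+E_M(\tau,x,y),
\]
where $E_M=O(\tau^{n+d-1-M})$ and $\partial_{x,y}E_M=O(\tau^{n+d-M})$.
\item If $W$ is compact and disjoint from the diagonal, and if the support of $\hat\rho$ is small enough, then $PN_\tau=O(\tau^{-\infty})$ on $W$.
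\end{enumerate}
\end{lemma}

We prove this lemma in Appendix \ref{s.app}. It implies that, uniformly on compact subsets of $\man\times\man$ and for every rapidly decreasing Borel function $\phi$,
\begin{equation}\label{e.cluster}
|P\phi(B)(x,y)|\leq C\sum_{j\geq0}(1+j)^{n+d-1}\sup_{[j,j+1]}|\phi| .
\end{equation}
Indeed, choose $\rho\geq0$ with $\rho>0$ on $[-1,0]$. Then $\one_{[j,j+1]}\leq C\rho(j-\cdot)$, so the lemma shows that $\partial_x^\alpha\partial_y^\alpha\one_{[j,j+1]}(B)$ is $O((1+j)^{n-1+2|\alpha|})$ on the diagonal. The Cauchy--Schwarz inequality on each interval $[j,j+1)$ then gives \eqref{e.cluster}.

From now on, $\rho$ is even and $\hat\rho=1$ near $0$. The next result is a weighted form of the Tauberian argument of \cite{ho68}.

\begin{proposition}\label{p.master}
There is $S_0\in C^\infty(\man\times\man)$ such that, uniformly on compact sets and for $L\geq1$,
\begin{equation}\label{e.master}
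PK_L=PS_0+\int_1^\La\tau^wPN_\tau\,d\tau+O(\La^{\gamma_1-1}).
\end{equation}
Moreover, $K=S_0+\lim_{R\to\infty}\int_1^\infty\chi(\tau/R)\tau^wN_\tau\,d\tau$ in the sense of distributions.
\end{proposition}
\begin{proof}
Let $g\in C^\infty(\R)$ vanish on $(-\infty,1/2]$ and equal $\mu^w$ for $\mu\geq1$. Let $g_\La=g\one_{(-\infty,\La]}$. There is a smooth kernel $S_1$, independent of $L$, such that $K_L=S_1+g_\La(B)$ and $K=S_1+g(B)$.

All the moments of $\rho$ of positive order vanish, and $g^{(k)}(\mu)=O(\mu^{\operatorname{Re}w-k})$. By Taylor's formula, $g_0:=g-\rho*g$ is therefore rapidly decreasing. Define $u_\La$ by
\[
g_\La=\rho*g_\La+g_0+u_\La .
\]
For $\mu\leq\La$ we have $u_\La=\rho*(g-g_\La)$, and for $\mu>\La$ we have $u_\La=-\rho*g_\La-g_0$. In both cases, the convolution only involves points $\tau$ on the other side of $\La$ from $\mu$. Since $|g(\tau)|\leq C\La^{\operatorname{Re}w}(1+|\tau-\La|)^{|\operatorname{Re}w|}$, we obtain, for every $N$,
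\[
|u_\La(\mu)|\leq C_N\La^{\operatorname{Re}w}(1+|\mu-\La|)^{-N}.
\]
By \eqref{e.cluster}, $Pu_\La(B)=O(\La^{\gamma_1-1})$. Since $(\rho*g_\La)(B)=\int_0^\La g(\tau)N_\tau d\tau$, we get \eqref{e.master} with $S_0=S_1+g_0(B)+\int_0^1g(\tau)N_\tau d\tau$.

Finally, $\rho*(g\chi(\cdot/R))$ converges pointwise to $\rho*g$, with a uniform polynomial bound. Test functions lie in the domain of every power of $B$, so the last assertion follows by dominated convergence.
\end{proof}

\subsection{Basic properties of the phase $\Phi$}\label{ss.phi}

By \eqref{e.psi} and Taylor's formula,
\begin{equation}\label{e.phi}
\Phi(\omega)=\langle\ee,\omega\rangle+O(r)\quad\text{in }C^\infty(S^*_y).
\end{equation}
At a critical point of $\langle\ee,\cdot\rangle$ on $S^*_y$, the vector $\ee$ is parallel to $\partial_\xi p$. Euler's identity then gives $|\langle\ee,\omega\rangle|=|\partial_\xi p|^{-1}$. Hence there is $c_0>0$ such that, for $V$ small, the gradient of $\Phi$ is bounded from below on $\{|\langle\ee,\omega\rangle|\leq2c_0\}$, and $|\Phi|\geq c_0/2$ on $\{|\langle\ee,\omega\rangle|\geq c_0\}$. (When $n=1$, the first set is empty.) Using a fixed cut-off function of $\langle\ee,\omega\rangle$, we split every amplitude as $a=a_0+a_1$, with $a_0$ supported in the first set and $a_1$ in the second. By non-stationary phase, for each $M$,
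\begin{equation}\label{e.nonstat}
|I(t,a_0)|\leq C_M\|a\|_{C^M}t^{-M}.
\end{equation}

\section{Proof of Theorems \ref{t.main.1} and \ref{t.main.2}}\label{s.proofs}

We first carry out the radial integration by parts. For $\beta\in\C$, let
\[
T_\beta(a)=\lim_{R\to\infty}\int_\La^\infty\chi(\tau/R)\,\tau^{\beta-1}I(r\tau,a)\,d\tau .
\]

\begin{lemma}\label{l.tail}
This limit exists, locally uniformly for $x\neq y$ and for $a$ bounded in $C^\infty$. If $\theta$ is as in Proposition \ref{p.decay} and $\kappa=\La r\geq\kappa_0$, then, for some $N$,
\[
|T_\beta(a)|\leq C\|a\|_{C^N}\La^{\operatorname{Re}\beta}\kappa^{-1}(\kappa^{-\theta}+r).
\]
\end{lemma}
\begin{proof}
After the substitution $t=r\tau$, the integral becomes $r^{-\beta}\int_\kappa^\infty\chi(t/(rR))t^{\beta-1}I(t,a)\,dt$. Fix an integer $M>\max(\operatorname{Re}\beta,1+\theta)$. By \eqref{e.nonstat}, the contribution of $a_0$ converges absolutely and is $O(|r^{-\beta}|\kappa^{\operatorname{Re}\beta-M})$.

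For $a_1$, we use the identity $I(t,a_1)=\partial_t^MI(t,(i\Phi)^{-M}a_1)$ and integrate by parts $M$ times. The new integrand is $O(t^{\operatorname{Re}\beta-1-M})$, uniformly in $R$, so we may let $R\to\infty$. We obtain constants $c_l$, depending only on $\beta$, such that
\[
r^\beta T_\beta(a)=\sum_{l<M}c_l\,\kappa^{\beta-1-l}I(\kappa,\Phi^{-l-1}a_1)+O\big(\|a\|_{C^M}\kappa^{\operatorname{Re}\beta-M}\big).
\]
We conclude by applying Proposition \ref{p.decay} to each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main.1}]
Let $W$ be compact and disjoint from the diagonal, and choose $\rho$ as in the second point of Lemma \ref{l.density}. By Proposition \ref{p.master}, $PK=PS_0+\int_1^\infty\tau^wPN_\tau d\tau$ on $W$, and $PK-PK_L=O(\La^{\gamma_1-1})$ there. Since $P$ is arbitrary, $K$ is smooth off the diagonal.

Now choose $\rho$ as in the first point of Lemma \ref{l.density}, and let $M>\max(\gamma_1,1)$. By Proposition \ref{p.master} and Lemma \ref{l.tail}, for distinct $x,y\in V$,
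\[
PK(x,y)-PK_L(x,y)=\frac1{(2\pi)^n}\sum_{j<M}T_{\gamma-j}\big(b_j(x,y,\cdot)\big)+O(\La^{\gamma_1-1}).
\]
Apply Lemma \ref{l.tail} with $\theta=0$. The terms with $j\geq1$ are $O(\La^{\gamma_1-1})$. Moreover, $b_0(x,y,\cdot)-\sigma_P(y,\cdot)=O(r)$ in $C^N$, so replacing $b_0$ by $\sigma_P$ costs $O(r\La^{\gamma_1}\kappa^{-1})=O(\La^{\gamma_1-1})$. In polar coordinates, $T_\gamma(\sigma_P(y,\cdot))$ is the integral in the first point, which is thus proved. The second point follows from Lemma \ref{l.tail}, since $r/\kappa=1/\La$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main.2}]
We insert Lemma \ref{l.density} into \eqref{e.master}, with $M>\max(\gamma_1+1,2)$. The remainder contributes $\int_1^\infty\tau^wE_M\,d\tau+O(\La^{\gamma_1-M})$, and this integral is a $C^1$ function of $(x,y)$. In the other terms we expand $e^{i\tau\psi}$ as a power series. They become
\[
\sum_{j<M}\sum_{k\geq0}A_{jk}(x,y)\int_1^\La\tau^{\gamma-j+k-1}d\tau,\qquad A_{jk}=\frac1{(2\pi)^nk!}\int_{S^*_y}(i\psi)^kb_j\,d\nu_y .
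\]
Here $|A_{jk}|\leq C(Cr)^k/k!$ and $\|A_{jk}\|_{C^1}\leq C^{k+1}/k!$.

If $\gamma-j+k=0$, the integral over $\tau$ equals $\ln\La$. For $j\geq2$, such a term is $O(\La^{-k}\ln\La)=O(\La^{\gamma_1-1})$, because $r\leq\kappa_0/\La$. The others give $\ell=A_{0,-\gamma}+A_{1,1-\gamma}$, where $A_{jk}=0$ for $k\notin\N$. This function has the stated properties.

If $\gamma-j+k\neq0$, the integral equals $(\La^{\gamma-j+k}-1)/(\gamma-j+k)$. The terms coming from $-1$ sum to a $C^1$ function independent of $L$. We define $S$ as the sum of this function, $PS_0$ and $\int_1^\infty\tau^wE_M\,d\tau$. For fixed $j$, the terms coming from $\La^{\gamma-j+k}$ sum to $O(\La^{\gamma_1-j})$, so only $j=0$ matters. For $j=0$, we replace $\psi$ by $\langle x-y,\omega\rangle$ and $b_0$ by $\sigma_P$. This changes $\La^kA_{0k}$ by at most $rC^{k+1}/k!$, with $C$ depending on $\kappa_0$. The total change is $O(r\La^{\gamma_1})=O(\La^{\gamma_1-1})$, and what remains is $\La^\gamma F(y,\La(x-y))$.
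\end{proof}

\section{Level sets of the symbol}\label{s.level}

In this section we prove Proposition \ref{p.decay}. The first two subsections prepare the case of differential operators in dimension $n\geq3$.

\subsection{A sublevel set estimate in the plane}

\begin{proposition}\label{p.sublevel}
Let $m\geq2$, let $\Omega\subset\R^2$ be compact and convex, and let $G$ be a real $C^m$ function near $\Omega$. Suppose that $\partial_v^mG\geq1$ on $\Omega$ for every unit vector $v$. Then, for all $\eps>0$,
\[
\big|\{u\in\Omega\,|\,|G(u)|\leq\eps\}\big|\leq C\eps^{2/m},
\]
where $C$ depends only on $m$.
\end{proposition}

We start with an estimate on lines. The use of divided differences for sublevel sets is classical; see \cite{ccw}.

\begin{lemma}\label{l.line}
Let $g$ be a $C^m$ function on a compact interval with $g^{(m)}\geq1$, and let $E=\{|g|\leq\eps\}$. Then $\int_E\int_E|s-s'|^2\,ds\,ds'\leq C\eps^{4/m}$, where $C$ depends only on $m$.
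\end{lemma}
\begin{proof}
The equation $|g|=\eps$ has at most $2m$ solutions. Up to a finite set, $E$ is therefore a union of at most $m+1$ intervals. Let $I_1,I_2$ be two of them, possibly equal, with lengths $l_1,l_2$, and let $D$ be the diameter of $I_1\cup I_2$. It suffices to show that $l_1l_2D^2\leq C\eps^{4/m}$.

For distinct $s_0,\dots,s_m\in E$, the mean value theorem for divided differences gives
\begin{equation}\label{e.dd}
\frac1{m!}\leq\sum_i\frac{g(s_i)}{\prod_{j\neq i}(s_i-s_j)}\leq\sum_i\frac{\eps}{\prod_{j\neq i}|s_i-s_j|}.
\end{equation}
Taking equally spaced points in one interval, we get $l_1,l_2\leq C\eps^{1/m}$. This settles the case $D\leq4\max(l_1,l_2)$.

Otherwise, the distance between the two intervals is at least $D/2$. Put $a=l_1/D$ and $b=l_2/D$. For $1\leq k\leq m$, apply \eqref{e.dd} to $k$ points of $I_1$ at mutual distances at least $l_1/m$ and $m+1-k$ points of $I_2$ at mutual distances at least $l_2/m$. With $\eta=C\eps D^{-m}$ and $C$ large enough, we obtain
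\[
a^m\leq\eta\qquad\text{and}\qquad\min(a^{k-1},b^{m-k})\leq\eta\quad\text{for }1\leq k\leq m .
\]
We claim that $ab\leq\eta^{4/m}$. This is clear if $\eta\geq1$. If $\eta<1$, let $k\in\{1,\dots,m\}$ be the least integer such that $a^k\leq\eta$. Then $a^{k-1}>\eta$, so $b^{m-k}\leq\eta$. In particular $k<m$, and
\[
ab\leq\eta^{\frac1k+\frac1{m-k}}\leq\eta^{4/m}.
\]
Hence $l_1l_2D^2=abD^4\leq C\eps^{4/m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.sublevel}]
Let $E$ be the sublevel set and suppose that $|E|>0$. The largest area of the intersection of $E$ with a disc of radius $R$ is a continuous function of $R$, which goes from $0$ to $|E|$. Choose $R$ for which it equals $|E|/2$, and let $D_0$ be a disc attaining this value. For every $u$, at least half of $E$ lies at distance at least $R$ from $u$. Therefore
\[
\frac{R|E|^2}4\leq\int_{E\cap D_0}\int_E|u-u'|\,du'\,du .
\]
For $\phi\in[0,\pi)$, let $v_\phi=(\cos\phi,\sin\phi)$ and $\ell_{\phi,c}(s)=sv_\phi+cv_\phi^\perp$. Writing $u'-u$ in polar coordinates (this is the Blaschke--Petkantschin formula), we find that the right-hand side equals
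\[
\int_0^\pi\int_\R\left[\iint\one_{E\cap D_0}(\ell_{\phi,c}(s))\,\one_E(\ell_{\phi,c}(s'))\,|s-s'|^2\,ds\,ds'\right]dc\,d\phi .
\]
By Lemma \ref{l.line}, the bracket is at most $C\eps^{4/m}$. It vanishes unless the line meets $D_0$, which restricts $c$ to an interval of length $2R$. Thus $R|E|^2/4\leq2\pi RC\eps^{4/m}$, and $R$ cancels.
\end{proof}

\subsection{Algebraic approximation of the phase}

A function is semi-algebraic of bounded complexity if its graph is described by a bounded number of polynomial equations and inequalities of bounded degree. No bound on their coefficients is required.

\begin{theorem}[\cite{bgzz}, Theorem 1.1]\label{t.bgzz}
Let $\varphi$ be a bounded real semi-algebraic function on $[0,1]^2$. Then
\[
\Big|\int_{[0,1]^2}e^{i\varphi(u)}du\Big|\leq C\sup_{c\in\R}\big|\{u\in[0,1]^2\,|\,c\leq\varphi(u)\leq c+1\}\big|,
\]
where $C$ depends only on the complexity of $\varphi$.
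\end{theorem}

By an affine change of variables, the same holds on any rectangle. For analytic phases in two variables, the results of Varchenko \cite{var} and Karpushkin \cite{kar} are another source of uniform estimates; we do not use them.

Let $\psi_k(h,\omega)$ be the homogeneous term of degree $k$ in the Taylor expansion of $h\mapsto\psi(y+h,y,\omega)$ at $h=0$.

\begin{lemma}\label{l.poly}
Suppose that $A$ is a differential operator, and fix $y$. For $\omega\in S^*_y$, $\psi_k(h,\omega)$ coincides with a polynomial in $(h,\omega)$ whose degree is bounded in terms of $k$ and $m$.
\end{lemma}
\begin{proof}
We have $\psi_1=\langle h,\omega\rangle$. Let $k\geq2$ and argue by induction. Put $v=\frac1m\partial_\xi\sigma_A(y,\omega)$. This is a polynomial in $\omega$, and $\langle v,\omega\rangle=1$ on $S^*_y$. Collecting the terms of degree $k-1$ in $h$ in the equation $\sigma_A(y+h,\partial_h\psi)=1$, we find
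\[
\langle v,\partial_h\psi_k\rangle=R_k(h,\omega),
\]
where $R_k$ is a polynomial of bounded degree in $h$, $\omega$ and $\partial_h\psi_2,\dots,\partial_h\psi_{k-1}$. By \eqref{e.psi}, $\psi_k$ vanishes on the hyperplane $\omega^\perp$, which contains $h-\langle h,\omega\rangle v$. Hence $\psi_k(h,\omega)=\int_0^{\langle h,\omega\rangle}R_k(h-sv,\omega)\,ds$, which has the required form.
\end{proof}

\subsection{Proof of Proposition \ref{p.decay}}

We may assume that $t\geq1$. Case (a) is trivial.

\medskip\noindent\emph{Case (b).} This is essentially Proposition 3.1 of \cite{riv}; we include a short proof. Suppose that all the derivatives of orders $1,\dots,k_0$ of $\langle\ee,\cdot\rangle|_{S^*_y}$ vanish at $\omega_0$. By homogeneity, $\langle\ee,\xi\rangle/p(y,\xi)=c+O(|\xi-\omega_0|^{k_0+1})$, and $c\neq0$ by Subsection \ref{ss.phi}. So $\sigma_A(y,\xi)$ agrees with $(\langle\ee,\xi\rangle/c)^m$ to order $k_0$ at $\omega_0$. For this function, the two sides in Definition \ref{d.adm} are equal for every $k$, which contradicts admissibility.

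By compactness and \eqref{e.phi}, for $V$ small, at each point of $S^*_y$ some derivative of $\Phi$ of order between $1$ and $k_0$ is bounded from below by a uniform constant. A partition of unity and van der Corput's lemma (\cite{ste}, Chapter VIII, Proposition 5) give $|I(t,a)|\leq C\|a\|_{C^1}t^{-1/k_0}$.

\medskip\noindent\emph{Case (c).} The functions $\langle\ee,\cdot\rangle|_{S^*_y}$ form a compact family of Morse functions. By \eqref{e.phi}, the stationary phase method applies uniformly to $\Phi$ for $V$ small, and gives $|I(t,a)|\leq C\|a\|_{C^N}t^{-(n-1)/2}$.

\medskip\noindent\emph{Case (d).} If $n=1$, we are in case (a). If $n\geq2$ and $m=2$, we are in case (c). When $n\geq2$, the symbol is $m$-admissible: if $v\neq0$ lies in the kernel of $\partial_\xi\sigma_A(y,\xi)$, then $\partial_\xi^m\sigma_A(y,\xi)(v,\dots,v)=m!\,\sigma_A(y,v)>0$. Thus case (b) gives
\begin{equation}\label{e.vdc}
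|I(t,a)|\leq C\|a\|_{C^1}t^{-1/m},
\end{equation}
which settles the case $n=2$. It remains to prove the estimate with $\theta=2/m$ when $n\geq3$.

If $r\geq t^{-1/m}$, then \eqref{e.vdc} is enough. Suppose that $r<t^{-1/m}$, and set
\[
\tilde\Phi(\omega)=\sum_{k=1}^{m+1}r^{k-1}\psi_k(\ee,\omega).
\]
Then $t|\Phi-\tilde\Phi|\leq Ctr^{m+1}\leq Cr$, so we may replace $\Phi$ by $\tilde\Phi$ in $I(t,a_1)$. By \eqref{e.nonstat}, we may ignore $a_0$. We treat the part of $a_1$ supported in $\{\langle\ee,\omega\rangle\geq c_0\}$. The other part is treated in the same way, after changing the signs of $\ee$ and $\tilde\Phi$.

Identify $\ee^\perp$ isometrically with $\R^{n-1}$, and parametrize $S^*_y\cap\{\langle\ee,\omega\rangle>0\}$ by
\[
\omega(u)=H(u)^{-1/m}(\ee+u),\qquad H(u)=\sigma_A(y,\ee+u),\qquad u\in\ee^\perp .
\]
The integral becomes $\int e^{it\varphi(u)}\tilde a(u)\,du$, where $\varphi=\tilde\Phi\circ\omega$. The amplitude $\tilde a$ is supported inside a fixed cube $[-C_0,C_0]^{n-1}$, and $\|\tilde a\|_{C^2}\leq C\|a\|_{C^2}$. On this cube, $\varphi=H^{-1/m}+O(r)$ in $C^m$. So, for $V$ small, $\varphi$ lies between two positive constants and $G=\varphi^{-m}$ satisfies
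\begin{equation}\label{e.ell}
\partial_v^mG=m!\,\sigma_A(y,v)+O(r)\geq c>0\qquad\text{for all unit vectors }v\in\ee^\perp .
\end{equation}

Freeze $u_3,\dots,u_{n-1}$, and regard $\varphi$, $G$ and $\tilde a$ as functions on the square $\Omega=[-C_0,C_0]^2$. Writing $\tilde a(u_1,u_2)=\int_{-C_0}^{u_1}\int_{-C_0}^{u_2}\partial_1\partial_2\tilde a$ and using Fubini's theorem, we get
\[
\Big|\int_\Omega e^{it\varphi}\tilde a\Big|\leq C\|\tilde a\|_{C^2}\sup_{\Omega'}\Big|\int_{\Omega'}e^{it\varphi}\Big|,
\]
where $\Omega'$ ranges over the axis-parallel rectangles in $\Omega$. By Lemma \ref{l.poly} and the Tarski--Seidenberg theorem, $t\varphi$ is semi-algebraic, with complexity bounded in terms of $n$ and $m$. By Theorem \ref{t.bgzz}, the supremum is at most $C\sup_c|\{u\in\Omega\,|\,c\leq t\varphi\leq c+1\}|$. Since $\varphi$ is bounded from below, $G$ varies by at most $C/t$ on each of these sets. By \eqref{e.ell} and Proposition \ref{p.sublevel}, their area is at most $Ct^{-2/m}$. Integrating over $u_3,\dots,u_{n-1}$ ends the proof. \qed

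\section{Proof of Theorem \ref{t.sharp}}\label{s.sharp}

In this section $P=Id$, so that $\gamma=n+w$.

\subsection{The exponent $\theta(n,m)$}

\begin{lemma}\label{l.converse}
Fix $y$ and $\theta\geq0$. Suppose that the estimate in the second point of Theorem \ref{t.main.1} holds with this $\theta$ for all $x$ near $y$ and all large $\kappa$. Then $J(t)=\int_{S^*_y}e^{it\omega_n}d\nu_y(\omega)$ is $O(|t|^{-\theta})$. If $\theta<1$, then moreover, for all $c\in\R$ and $\delta>0$,
\begin{equation}\label{e.slab}
\nu_y\big(\{|\omega_n-c|\leq\delta\}\big)\leq C\delta^\theta .
\end{equation}
\end{lemma}
\begin{proof}
Fix a large $t$ and $u\in[t/2,2t]$. Take $x=y+(0,\dots,0,r)$, $L_1=(t/2r)^m$ and $L_2=(u/r)^m$. By \eqref{e.master}, Lemma \ref{l.density} and \eqref{e.phi},
\[
\lim_{r\to0}(2\pi)^nr^\gamma(K_{L_2}-K_{L_1})(x,y)=\int_{t/2}^uv^{\gamma-1}J(v)\,dv=:G(u).
\]
The hypothesis therefore gives $|G(u)|\leq Ct^{\gamma_1-1-\theta}$. Since $S^*_y$ is compact, $J=\phi*J$ for some Schwartz function $\phi$. Integrating by parts,
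\[
J(t)=\int_{t/2}^{2t}\phi(t-u)u^{1-\gamma}G'(u)\,du+O(t^{-\infty})=O(t^{-\theta}).
\]
Negative $t$ are handled by conjugation. Finally, majorizing the indicator function of $[c-\delta,c+\delta]$ by a multiple of a Fej\'er kernel, we bound the left-hand side of \eqref{e.slab} by $C\delta\int_{|t|\leq1/\delta}|J(t)|\,dt$.
\end{proof}

\begin{proof}[Proof of the first point of Theorem \ref{t.sharp}]
We take $A=\sigma_A(D)$ on the flat torus. If $m=2$, let $\sigma_A=|\xi|^2$. Then $J(t)$ is a multiple of $t^{1-n/2}$ times the Bessel function of order $n/2-1$, so it is not $o(t^{-(n-1)/2})$.

If $m\geq4$, then $\theta(n,m)<1$, and it suffices to contradict \eqref{e.slab} for $\theta(n,m)<\theta<1$. If $n=1$, then $\nu_y$ has atoms and we are done. For $n\geq2$, write $\xi=(\xi',\xi_n)$. In the coordinate $u=\omega'/\omega_n$ on $\{\omega_n>0\}$, the measure $\nu_y$ has a smooth positive density and $\omega_n=\sigma_A(u,1)^{-1/m}$.

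If $n=2$, let $\sigma_A=\xi_1^m+\xi_2^m$. Then $|\omega_2-1|\leq\delta$ for $|u|\leq\delta^{1/m}$, so \eqref{e.slab} forces $\theta\leq1/m$. If $n\geq3$, let
\[
\sigma_A(\xi)=(|\xi'|^2-\xi_n^2)^{m/2}+2\xi_n^m .
\]
This polynomial is positive for $\xi\neq0$, because its first term is non-negative when $|\xi'|\geq|\xi_n|$ and is at least $-\xi_n^m$ otherwise. On the shell $\big||u|-1\big|\leq\delta^{2/m}$ we have $|\omega_n-2^{-1/m}|\leq C\delta$. So \eqref{e.slab} forces $\theta\leq2/m$.
\end{proof}

\begin{remark}
If $A$ is pseudo-differential and $\sigma_A=\xi_n^m$ on an open cone, then \eqref{e.slab} fails for every $\theta>0$. So case (a) of Theorem \ref{t.main.1} is also optimal.
\end{remark}

\subsection{The term $\La^{-1}$}

It is well known that large remainders in the local Weyl law come from the focusing of geodesics (see \cite{sava,soze}). We use a metric for which an open set of geodesics issued from $x_0$ refocuses at points arbitrarily close to $x_0$.

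\begin{proof}[Proof of the second point of Theorem \ref{t.sharp}]
Write the points of $S^n\subset\C\times\R^{n-1}$ as $(e^{i\phi}\cos u,\eta\sin u)$, with $u\in[0,\pi/2]$ and $\eta\in S^{n-2}$. Fix an irrational number $a>0$ and consider the smooth metric
\[
du^2+\tilde a(u)^2\cos^2u\,d\phi^2+\sin^2u\,d\eta^2,
\]
where $\tilde a$ is smooth and positive, $\tilde a=a$ on $[0,\pi/4]$ and $\tilde a=1$ near $\pi/2$. For $q\in\Z$, let $y_q$ be the point with $u=0$ and $\phi=2\pi q/a$, and let $x_0=y_0$. The points $y_q$ are distinct and dense in the circle $\{u=0\}$. Choose the basis $(e_k)$ so that $\Delta e_k=\mu_k^2e_k$ and $\partial_\phi e_k=ij_ke_k$, with $\mu_k\geq0$ and $j_k\in\Z$. On $\R/\Z$, consider the positive measures
\[
M_\La=\La^{1-n}\sum_{\La<\mu_k\leq\La+4}|e_k(x_0)|^2\,\delta_{\mu_k-j_k/a}.
\]
Their masses are bounded by \eqref{e.cluster}. Let $M$ be a weak limit along some sequence $\La\to\infty$.

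\medskip\noindent\emph{Step 1: $M$ has an atom at $t_0=(n-1)/2$.}
Fix a small $\delta>0$. Let $\La$ be large, and let $j$ be an integer such that $\beta:=j/a\in[(1-4\delta)\La,(1-2\delta)\La]$. Choose $l\in\N$ such that $\tau_j:=\beta+2l+t_0\in[\La+1,\La+3)$. Then $\delta\La/2\leq l\leq3\delta\La$. Let $\alpha=(n-3)/2$ and
\[
v_j(u)=(\cos u)^\beta P_l^{(\alpha,\beta)}(\cos2u),
\]
where $P_l^{(\alpha,\beta)}$ is the Jacobi polynomial. By the Jacobi equation, $e^{ij\phi}v_j(u)$ is a smooth eigenfunction of $\Delta$ on $\{u<\pi/4\}$, with eigenvalue $E_j=\tau_j^2-t_0^2$. We use the following classical formulas (\cite{sze}, (4.1.1), (4.3.3) and Theorem 7.32.1):
\[
v_j(0)=\binom{l+\alpha}l,\qquad\max_{[-1,1]}|P_l^{(\alpha,\beta)}|=\binom{l+\beta}l,
\]
\[
\int_0^{\pi/2}v_j^2\cos u\,\sin^{n-2}u\,du=\frac{\Gamma(l+\alpha+1)\Gamma(l+\beta+1)}{2(2l+\alpha+\beta+1)\,l!\,\Gamma(l+\alpha+\beta+1)} .
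\]
They show that $v_j(0)^2$ is of order $\La^{n-3}$ and that the integral is of order $\La^{-1}$. Also, $\binom{l+\beta}l\leq e^{C\delta\ln(1/\delta)\La}$. For $\delta$ small, $v_j$ is therefore $O(e^{-c\La})$ on $[\pi/8,\pi/4]$, and so are its derivatives, by Markov's inequality.

Multiply $e^{ij\phi}v_j$ by a cut-off function of $u$, equal to $1$ on $[0,\pi/8]$ and supported in $[0,\pi/4)$. We get a function $U_j$ such that $(\Delta-E_j)U_j=O(e^{-c\La})$ in every Sobolev norm. Let $\mathcal K_j=\{k\,|\,j_k=j,\ |\mu_k^2-E_j|\leq1\}$. By the spectral theorem, $U_j$ differs from its projection on the span of $(e_k)_{k\in\mathcal K_j}$ by $O(e^{-c\La})$ in every Sobolev norm, hence uniformly. The Cauchy--Schwarz inequality gives
\[
\sum_{k\in\mathcal K_j}|e_k(x_0)|^2\geq\frac{|U_j(x_0)|^2}{2\|U_j\|_{L^2}^2}\geq c\La^{n-2}.
\]
For $k\in\mathcal K_j$ we have $\mu_k=\tau_j+O(1/\La)$. Thus $\mu_k\in(\La,\La+4]$ and $\mu_k-j_k/a=t_0+O(1/\La)$ modulo $1$. There are at least $c\La$ possible values of $j$, so $M(\{t_0\})>0$.

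\medskip\noindent\emph{Step 2: conclusion.}
Suppose that, for some neighborhood $V$ of $x_0$ and every $y\in V\setminus\{x_0\}$,
\[
D_y(\tau):=(K^s_{\tau^m}-K^s)(x_0,y)=o(\tau^{\gamma_1-1}).
\]
Let $q\neq0$ be such that $y_q\in V$. Since $e_k(y_q)=e^{2\pi iqj_k/a}e_k(x_0)$, we have
\[
\int e^{2\pi iqt}dM_\La(t)=\La^{1-n}\sum_{\La<\mu_k\leq\La+4}e^{2\pi iq\mu_k}e_k(x_0)\overline{e_k(y_q)}=\La^{1-n}\int_{(\La,\La+4]}e^{2\pi iq\tau}\tau^{-w}\,dD_{y_q}(\tau).
\]
Integrating by parts, we see that this tends to $0$. Hence $\int e^{2\pi iqt}dM=0$ for all such $q$. For any $N$, we can find distinct integers $q_1,\dots,q_N$ such that all the points $y_{q_i-q_{i'}}$ lie in $V$. As in the proof of Wiener's lemma, we then have
\[
N^2M(\{t_0\})\leq\int\Big|\sum_{b=1}^Ne^{2\pi iq_b(t-t_0)}\Big|^2dM(t)=N\,M(\R/\Z).
\]
For large $N$, this contradicts Step 1.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l.density}}\label{s.app}

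The arguments of this appendix are standard in spirit. We include them in order to cover all derivatives and both settings.

\subsection{Closed manifolds}

We have $\rho(\tau-B)=\frac1{2\pi}\int\hat\rho(t)e^{it\tau}e^{-itB}dt$. A kernel which is smooth in $(t,x,y)$ contributes $O(\tau^{-\infty})$, with all its derivatives. By Theorem \ref{t.hormander}, this proves the second point.

For the first point, apply $P$ to the oscillatory integral of Theorem \ref{t.hormander}. This replaces $q$ by a classical symbol $q_P$ of order $d$, whose principal part at $t=0$, $x=y$ is $\sigma_P(y,\xi)$. Setting $\xi=\tau v\omega$ with $v>0$ and $\omega\in S^*_y$, we find that, up to $O(\tau^{-\infty})$, $PN_\tau$ equals $(2\pi)^{-n}\int_{S^*_y}e^{i\tau\psi}b\,d\nu_y$, where $\psi=\psi(x,y,\omega)$ and
\[
b=\frac{\tau^n}{2\pi}\iint e^{i\tau(t-\psi)(1-v)}\hat\rho(t)\,q_P(t,x,y,\tau v\omega)\,v^{n-1}\,dt\,dv .
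\]
Integration by parts in $t$ shows that the region where $v$ is away from $1$ contributes $O(\tau^{-\infty})$. The phase has a single critical point $(t,v)=(\psi,1)$, and it is non-degenerate. By the stationary phase formula, $b\sim\sum_j\tau^{n+d-1-j}b_j(x,y,\omega)$, and this expansion can be differentiated in $(x,y,\omega)$. The coefficient $b_0$ is $\hat\rho(\psi)$ times the principal part of $q_P$ at $t=\psi$. For $x=y$ it equals $\sigma_P(y,\omega)$. Differentiating $e^{i\tau\psi}$ costs a factor $\tau$, which gives the bound on $\partial_{x,y}E_M$.

\subsection{Arbitrary realizations}

We now reduce Setting 2 to Setting 1. Embed a coordinate neighborhood of $x_0$ in a flat torus, and let $U_1$ be a small ball around $x_0$. On the torus, define $A'=\zeta_1A\zeta_1+\zeta_2\Delta^{m/2}\zeta_2$. Here $\zeta_1,\zeta_2$ are smooth and real, $\zeta_1^2+\zeta_2^2=1$, and $\zeta_1$ is supported in the chart and equals $1$ on $U_1$. Then $A'$ is as in Setting 1 and agrees with $A$ on $U_1$. Let $B'=\max(A',0)^{1/m}$.

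Choose $\chi_0,\chi_1,\chi_2\in C^\infty_c(U_1)$, with $\chi_0=1$ near $x_0$ and $\chi_{i+1}=1$ near the support of $\chi_i$. Put $h=1/\tau$, and write $\equiv$ for equality up to $O(h^\infty)$ in $L^2$ operator norm. We claim that, if the support of $\hat\rho$ is small enough,
\begin{equation}\label{e.local}
\rho(\tau-B)\chi_0\equiv\chi_2\,\rho(\tau-B')\chi_0 .
\end{equation}

First, for $i\in\{0,1\}$ and $\phi\in C_c^\infty((0,\infty))$, we have
\begin{equation}\label{e.hs}
\phi(hB)\chi_i\equiv\chi_2\,\phi(hB')\chi_i .
\end{equation}
Indeed, let $R(\zeta)=(h^mA'-\zeta)^{-1}$. Compactly supported $H^m$ functions lie in the domain of $A$, so
\[
(h^mA-\zeta)\chi_2R(\zeta)\chi_i=\chi_i+[h^mA',\chi_2]R(\zeta)\chi_i .
\]
The commutator is supported away from the support of $\chi_i$. Commuting $R(\zeta)$ with $N$ nested cut-off functions shows that the last term is $O(h^N|\operatorname{Im}\zeta|^{-N-1})$ for bounded $\zeta$. Now apply $(h^mA-\zeta)^{-1}$ and use the Helffer--Sj\"ostrand formula (\cite{disj}, Theorem 8.1) for the function $t\mapsto\phi(\max(t,0)^{1/m})$. This gives \eqref{e.hs}.

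Next, let $\varphi\in C^\infty_c((0,\infty))$ equal $1$ near $1$, and let
\[
W(t)=e^{-itB'}\varphi(hB')\chi_0=\frac1{2\pi}\int\hat\varphi(s)e^{-i(t-hs)B'}\chi_0\,ds .
\]
By Theorem \ref{t.hormander}, the kernel of $(1-\chi_1)e^{-itB'}\chi_0$ is smooth in all its variables for small $t$. All the moments of $\hat\varphi$ vanish, so Taylor's formula gives $W(t)\equiv\chi_1W(t)$, uniformly for $|t|\leq\eps$ if $\eps$ is small.

Choose a real $\phi\in C^\infty_c((0,\infty))$ such that $\phi(t)=t$ on the support of $\varphi$. The operator $\tilde B=h^{-1}\phi(hB)$ is bounded and self-adjoint. By \eqref{e.hs},
\[
i\partial_t\chi_2W=h^{-1}\chi_2\phi(hB')W\equiv h^{-1}\chi_2\phi(hB')\chi_1W\equiv\tilde B\chi_1W\equiv\tilde B\chi_2W,
\]
and $\chi_2W(0)\equiv\varphi(hB)\chi_0$. By Duhamel's formula, for $|t|\leq\eps$,
\[
\chi_2W(t)\equiv e^{-it\tilde B}\varphi(hB)\chi_0=e^{-itB}\varphi(hB)\chi_0 .
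\]
We integrate this against $\hat\rho(t)e^{it\tau}$. Since $\rho(\tau-\mu)(1-\varphi(h\mu))=O(h^\infty)$ uniformly in $\mu$, we obtain \eqref{e.local}.

Let $k_\tau$ be the kernel of the difference between the two sides of \eqref{e.local}. By Subsection \ref{ss.setting}, each derivative of $k_\tau$ is bounded by a power of $\tau$ on compact sets. Testing \eqref{e.local} on bump functions of radius $\delta$ gives $|k_\tau(x,y)|\leq C_N\delta^{-n}\tau^{-N}+C\delta\tau^C$ for every $N$. Hence $k_\tau=O(\tau^{-\infty})$ on compact sets, and by interpolation the same holds for its derivatives.

The first point of Lemma \ref{l.density} for $A$ now follows from the same point for $A'$. For the second point, let $(x,y)\in W$, take $x_0=y$ and choose $U_1$ so that $x\notin\overline{U_1}$. Then $N_\tau=k_\tau$ near $(x,y)$, and we conclude by compactness of $W$. \qed

\end{document}
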